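\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dH}{\dim_H}
\newcommand{\dP}{\dim_P}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Sets Attained by Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A complex space with a non-constant bounded holomorphic function can be
mapped over any set of packing dimension less than one which lies on a
holomorphic disk. The bound is sharp. In particular, in every dimension
there is a bounded domain of holomorphy with no holomorphic map onto the
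unit disk.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ and $Y$ be complex spaces. We call a set $S\subset Y$
{\em attainable from $X$} if $S\subset f(X)$ for some holomorphic map
$f:X\to Y$. Winkelmann \cite{W} proved that countable subsets of
irreducible spaces are attainable from the unit disk $\Delta$. For an
irreducible source $X$ which merely carries a non-constant bounded
holomorphic function he obtained maps with dense image. We call $S$
{\em universally attainable} if it is attainable from every such $X$.

The best conceivable sharpening of these results is that every such $X$
maps {\em onto} $\Delta$, for then $X$ attains whatever the disk attains.
We show that this is false, and we find where the limit lies.

\section{Summary}
Write $\dH$ for Hausdorff dimension and $\dP$ for packing dimension.
Let $X$ and $Y$ be irreducible complex spaces, and let $X$ carry a
non-constant bounded holomorphic function. Then:
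\begin{itemize}
\item
If $S\subset Y$ lies on a holomorphic disk and $\dP S<1$, then $S$ is
attainable from $X$. If $\dP S\ge1$, one can attain all of $S$ except a
subset of Hausdorff dimension at most $\dP S-1$ (theorem~\ref{cover}).
\item
Every countable subset of $Y$ is attainable from $X$. If $X$ carries $k$
independent bounded holomorphic functions, the map can be given rank
at least $\min\{k,\dim Y\}$ (theorem~\ref{rank}).
\end{itemize}
Most of our work goes into showing that the bound $1$ is optimal,
whatever the dimension $n\ge1$ of the source:
\begin{itemize}
\item
For every Borel set $S\subset\Delta$ with $\dP S>1$ there is a domain of
holomorphy $X\subset\Delta^n$ from which $S$ is not attainable
(theorem~\ref{block} and lemma~\ref{thick-ex}).
\item
A Borel subset $S$ of a bounded domain in $\C^m$ with $\dP S\ne1$ is
universally attainable if and only if it lies on a holomorphic disk and
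$\dP S<1$ (corollary~\ref{classify}).
\item
There is a domain of holomorphy $X\subset\Delta^n$ such that every
holomorphic map $X\to\Delta$ omits a set of Hausdorff dimension at least
one (corollary~\ref{omit}).
\item
A compact Riemann surface is universally attainable, as a subset of
itself, if and only if its genus is at most one (theorem~\ref{curves}).
\end{itemize}
In dimension exactly one both behaviours occur, and there we do not have
a complete criterion. For a line segment we prove that the question is
equivalent to a weak form of the open half of Vitushkin's conjecture
(proposition~\ref{segment}).

\section{Preparations}
Complex spaces are reduced and second countable. Spaces of holomorphic
maps carry the topology of locally uniform convergence, and
$\Delta_r=\{z\in\C:|z|<r\}$. A set $S\subset Y$ {\em lies on a disk} if it
is attainable from $\Delta$.

We shall use the following two existence theorems.

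\begin{theorem}[\cite{W}, \cite{FW}]\label{known}
Every countable subset $S$ of an irreducible complex space $Y$ lies on a
disk. If $Y$ is smooth, the maps whose image contains $S$ are dense in
$\Hol(\Delta,Y)$.
\end{theorem}

\begin{theorem}[\cite{FS1}]\label{FS}
Every connected complex manifold of dimension $m$ is the image of a
locally biholomorphic map defined on $\Delta^m$.
\end{theorem}

For a bounded set $T$ in a Euclidean space let $N_\delta(T)$ be the largest
number of points of $T$ with mutual distances at least $\delta$. The upper
box dimension of $T$ is
$\limsup_{\delta\to0}\log N_\delta(T)/\log(1/\delta)$.
The packing dimension $\dP T$ of an arbitrary set is the infimum of all $s$
such that $T$ is a countable union of bounded sets of upper box dimension at
most $s$. Both $\dH$ and $\dP$ are countably stable and do not increase under
locally Lipschitz maps. Hence local embeddings define them for subsets of
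complex spaces. Countable sets have dimension zero.

\begin{theorem}\label{gmt}
\begin{enumerate}
\item
$\dH(E\times T)\le\dH E+\dP T$ for $E,T\subset\C$.
\item
Let $B\subset\Delta^2$ with $\dH B\le d$, and let $A:\Delta^2\to\C$ be
locally Lipschitz. For almost all $a\in\C$ the set $B\cap A^{-1}(a)$ is empty
if $d<2$, and has Hausdorff dimension at most $d-2$ if $d\ge2$.
\item
A Borel set $T\subset\C$ with $\dP T>s>0$ contains a non-empty compact set all
of whose non-empty relatively open subsets have upper box dimension at least
$s$.
\end{enumerate}
\end{theorem}
Part (1) is due to Tricot \cite{Tr}, and (2) follows from Eilenberg's
inequality (\cite{Ma}, Thm.~7.7). By Joyce and Preiss \cite{JP}, the set in (3)
has a compact subset of finite positive $s$-dimensional packing measure. The
support of the measure on this subset is as required.

Let $\gamma$ denote analytic capacity. A compact set $T\subset\C$ has
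$\gamma(T)>0$ if and only if the component of $\P_1\setminus T$ containing
$\infty$ carries a non-constant bounded holomorphic function. We call a
closed subset $E$ of $\Delta$ {\em removable} if $\gamma(T)=0$ for all compact
$T\subset E$. The following facts can be found in \cite{To2}; the
semiadditivity in (4) is Tolsa's theorem \cite{To1}.

\begin{theorem}\label{cap}
\begin{enumerate}
\item
Compact sets of length zero have analytic capacity zero. Compact sets of
Hausdorff dimension greater than one have positive analytic capacity.
\item
If $E$ is removable, then $\Delta\setminus E$ is dense and connected, and its
bounded holomorphic functions extend holomorphically to $\Delta$.
\item
$\gamma(aT+b)=|a|\gamma(T)$, and $\gamma(T_j)\to\gamma(T)$ if compact sets
$T_j$ decrease to $T$.
\item
$\gamma(T_1\cup\dots\cup T_m)\le C\sum\gamma(T_j)$ for compact sets $T_j$,
with an absolute constant $C$.
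\end{enumerate}
\end{theorem}

For compact targets we need Nishino's extension theorem.

\begin{theorem}[\cite{Ni}]\label{nishino}
Let $E$ be a closed polar subset of $\Delta$ and $Y$ a compact Riemann surface
of genus at least two. Then every holomorphic map $\Delta\setminus E\to Y$
extends holomorphically to $\Delta$.
\end{theorem}

\section{Maps whose image contains a given set}
\subsection{Sets on a disk}

\begin{theorem}\label{cover}
Let $X$ be an irreducible complex space with a non-constant bounded
holomorphic function. Let $h:\Delta\to Y$ be a holomorphic map to a complex
space and $S\subset h(\Delta)$.

Then there is a holomorphic map $f:X\to Y$ such that
\begin{enumerate}
\item $S\subset f(X)$ if $\dP S<1$,
\item $\dH(S\setminus f(X))\le\dP S-1$ if $\dP S\ge1$.
\end{enumerate}
For any given $\phi\in\Hol(X,\Delta)$ one can choose $f$ arbitrarily close to
$h\circ\phi$.
\end{theorem}

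We need two lemmas. The first is a version with interpolation of a theorem of
Havinson \cite{Ha} and Fisher \cite{Fi1}, \cite{Fi2} on the values omitted by
extremal functions on plane domains.

\begin{lemma}\label{extremal}
Let $X$ be irreducible, $\phi:X\to\Delta$ holomorphic and non-constant, and
$A\subset X$ finite and non-empty. Then there is a holomorphic map
$\rho:X\to\Delta$ with $\rho|_A=\phi|_A$ such that $\Delta\setminus\rho(X)$ is
removable.
\end{lemma}
\begin{proof}
Put $P(w)=w\prod_{x\in A}(w-\phi(x))$ and fix $x_0\in X$ with
$P(\phi(x_0))\ne0$. Let $\mathcal F$ be the family of holomorphic functions on
$X$ which are bounded by $1$ and agree with $\phi$ on $A$. By Montel's theorem
some $\rho\in\mathcal F$ maximizes $|P(\rho(x_0))|$. The value $w_0=\rho(x_0)$
is not in $\phi(A)\cup\{0\}$. Thus $\rho$ is non-constant, and $\rho(X)$ is a
domain in $\Delta$.

Suppose that $\gamma(T)>0$ for a compact set $T\subset\Delta\setminus\rho(X)$.
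Let $\Omega$ be the component of $\P_1\setminus T$ containing $\infty$. We may
assume $\rho(X)\subset\Omega$. Otherwise $\rho(X)$ is relatively compact in
$\Delta$, and we replace $T$ by a small closed disk near $\partial\Delta$.

Let $v_0$ be a non-constant bounded holomorphic function on $\Omega$, and let
$m$ be the order of $v_0-v_0(w_0)$ at $w_0$. For $b\in\Omega\setminus\{w_0\}$ let
$L$ be a M\"obius map with pole $w_0$ and zero $b$. Then $(v_0-v_0(w_0))L^m$ is
bounded and holomorphic on $\Omega$, and it vanishes at $b$ but not at $w_0$.
Taking products, we find a bounded holomorphic function $v$ on $\Omega$ with
$v(w_0)=1$ which vanishes at $1/\bar w_0$, and at $w$ and $1/\bar w$ for all
$w\in\phi(A)$. For $t\in\C$ define a bounded holomorphic function on
$\Omega\cap\Delta$ by
\[
\psi_t(w)=w\exp\left(tv(w)-\overline{tv(1/\bar w)}\right).
\]
It has boundary values of modulus one on $\partial\Delta$. If $|t|$ is small, then
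$|\psi_t|<1$ near $T$, and so $|\psi_t|\le1$ by the maximum principle. Moreover
$\psi_t$ fixes $\phi(A)$ pointwise and $\psi_t(w_0)=w_0e^t$. Hence
$\psi_t\circ\rho\in\mathcal F$, and $|P(w_0e^t)|\le|P(w_0)|$ for all small $t$.
This contradicts the maximum principle for $P$.
\end{proof}

For $a\in\Delta$ let $\alpha_a$ be the automorphism
$z\mapsto(z+a)/(1+\bar az)$ of $\Delta$.

\begin{lemma}\label{move}
Let $E,T\subset\Delta$ with $\dH E+\dP T\le d$. For almost all $a\in\Delta$ the
set $T\cap\alpha_a(E)$ is empty if $d<2$, and has Hausdorff dimension at most
$d-2$ if $d\ge2$.
\end{lemma}
\begin{proof}
The equation $\alpha_a(z)=w$ means $a-zw\bar a=w-z$, that is,
\[
a=A(z,w):=\frac{w-z+zw(\bar w-\bar z)}{1-|zw|^2}.
\]
So $T\cap\alpha_a(E)$ is the projection of $(E\times T)\cap A^{-1}(a)$ to the
second factor. Now apply theorem~\ref{gmt} (1) and (2).
\end{proof}

\begin{proof}[Proof of the theorem]
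We may assume that $h$ is non-constant and, after a small perturbation, that
$\phi$ is non-constant. Outside a discrete set $h$ is locally bi-Lipschitz.
Therefore $T=h^{-1}(S)$ satisfies $\dP T=\dP S$.

Apply lemma~\ref{extremal} to an increasing sequence of finite sets with dense
union. By Montel's theorem the resulting maps converge to $\phi$. Let $\rho$ be
one of them and $E=\Delta\setminus\rho(X)$. Then $\dH E\le1$ by
theorem~\ref{cap} (1). For $f=h\circ\alpha_a\circ\rho$ we have
\[
S\setminus f(X)\subset h\bigl(T\cap\alpha_a(E)\bigr).
\]
By lemma~\ref{move} with $d=1+\dP S$, almost every $a$ gives (1) resp.~(2).
Finally $f$ is close to $h\circ\phi$ if $\rho$ is close to $\phi$ and $a$ is small.
\end{proof}

Together with theorem~\ref{known} this gives:

\begin{corollary}\label{countable}
Every countable subset $S$ of an irreducible complex space $Y$ is universally
attainable. If $Y$ is smooth and $X$ is as in the theorem, the maps $X\to Y$
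whose image contains $S$ approximate every holomorphic map which factors
through $\Delta$.
\end{corollary}

\begin{remark}
A universally attainable set must lie on a disk, since $X=\Delta$ is allowed.
If $Y$ is an irreducible curve, this is no restriction: apply theorem~\ref{FS}
to the normalization.

For arbitrary sources the earlier results known to us concern dense images, see
\cite{W} and, with approximation for Stein targets, Di Salvo \cite{DS}.
The first assertion of the corollary is only a short step from \cite{W}.
For particular sources much more is known. Kusakabe \cite{Ku} extended the
theorem of Forstneri\v c and Winkelmann \cite{FW} to bounded convex domains and
to spaces of maps. Alarc\'on and Forstneri\v c \cite{AF} re-embedded closed
submanifolds of $\C^n$ so as to contain a given countable set.
\end{remark}

\subsection{Maps of higher rank}
The maps constructed so far have rank one. For countable sets this can be
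avoided whenever the bounded functions on $X$ allow it.

\begin{theorem}\label{rank}
Let $X$ be an irreducible complex space with a bounded holomorphic map to $\C^k$
of generic rank $k\ge1$. Let $Y$ be an irreducible complex space of dimension
$m\ge1$ and $S\subset Y$ countable.

Then there is a holomorphic map $X\to Y$ of generic rank at least $\min\{k,m\}$
whose image contains $S$.
\end{theorem}
\begin{proof}
Desingularization \cite{BM} and theorem~\ref{FS} give a surjective holomorphic map
$\Phi:\Delta^m\to Y$ which is locally biholomorphic at some point $b$. Choose
$s_1,s_2,\ldots\in\Delta^m$ with $S\subset\{\Phi(s_j):j\ge1\}$. By hypothesis there is
a holomorphic map $f_0:X\to\Delta^m$ with relatively compact image which sends a
smooth point $x_0$ to $b$ and has rank $\min\{k,m\}$ there. It suffices to approximate
$f_0$ near $x_0$ by a map $f:X\to\Delta^m$ whose image contains all $s_j$, and to take
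$\Phi\circ f$.

Fix $\epsilon>0$ and an exhaustion of $X$ by compact neighbourhoods $C_j$ of $x_0$.
Fix also a non-constant holomorphic $\rho:X\to\Delta$ with $\sup|\rho|=1$. We construct
points $x_j$ and maps $f_j:X\to\Delta^m$ with relatively compact image such that
$f_j(x_i)=s_i$ for $1\le i\le j$ and $\|f_j-f_{j-1}\|<2^{-j}\epsilon$ on $C_j$.
Here $\|\cdot\|$ is the maximum norm.

Given $f_{j-1}$, take $r<1$ with $\|f_{j-1}\|\le r$ and $\|s_j\|\le r$, and take $\eta>0$
with $r+2\eta<1$. Let $\chi$ map $\Delta$ conformally onto the $\eta$-neighbourhood of
$[0,1]$ with $\chi(0)=0$, and put $\tau=\chi^{-1}(1)$. Let $B$ be a finite Blaschke product
vanishing at $\rho(x_1),\ldots,\rho(x_{j-1})$. For every $N\ge1$ we have
$\sup|\rho^NB(\rho)|=1$. So there are $c\in\Delta$ and $x_j\in X$ such that
$q=c\rho^NB(\rho)$ takes the value $\tau$ at $x_j$. Put $p=\chi\circ q$ and
\[
f_j=(1-p)f_{j-1}+ps_j .
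\]
Then $\|f_j\|\le r+2\eta$, and $f_j$ has the required values. For large $N$ it is as close
to $f_{j-1}$ on $C_j$ as we wish. The limit $f=\lim f_j$ satisfies $f(x_j)=s_j$ for $j\ge1$,
and it maps into $\Delta^m$ by the maximum principle.
\end{proof}

By lemma~\ref{extremal}, maps to $\Delta$ can be made surjective up to a set of measure
zero. This has no analogue for $\Delta^n$, as a variant of Sibony's domain \cite{Si} shows.

\begin{proposition}
For $n\ge2$ and $\epsilon>0$ there is a domain of holomorphy $X\subset\Delta^n$ such that
the image of every holomorphic map $X\to\Delta^n$ has volume less than $\epsilon$.
\end{proposition}
\begin{proof}
Take a dense sequence $a_j$ in $\Delta$, numbers $c_j>0$ with $(n-1)\sum c_j=1$, and a
constant $M$. The function
\[
u(z)=M-2\log(1-|z|^2)+\sum c_j\log|z-a_j|
\]
is subharmonic on $\Delta$, and so is $\log(1+e^u)$. Hence
\[
X=\{(z,w)\in\Delta\times\C^{n-1}:|w_i|^2(1+e^{u(z)})<1\text{ for all }i\}
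\]
is a domain of holomorphy. Its fibre over $a_j$ is $\Delta^{n-1}$. Expand a holomorphic
function $f:X\to\Delta$ as $\sum f_\nu(z)w^\nu$. Then $|f_\nu(a_j)|\le1$, so $|f_\nu|\le1$ on
$\Delta$ and the series converges on $\Delta^n$. Its sum is bounded by $1$ on a dense set,
hence everywhere.

Thus a holomorphic map $F:X\to\Delta^n$ extends to $\Delta^n$, and Schwarz's lemma gives
$|\det F'|\le n!\,(1-|z|^2)^{-1}\prod(1-|w_i|^2)^{-1}$. The integral of $(1-|w_i|^2)^{-2}$ over
$\{|w_i|^2(1+e^u)<1\}$ equals $\pi e^{-u}$. Using the inequality between the geometric and the
arithmetic mean, we obtain
\begin{align*}
\operatorname{vol}F(X)&\le(n!)^2\pi^{n-1}\int_\Delta\frac{e^{-(n-1)u}}{(1-|z|^2)^2}\,dA\\
&\le(n!)^2\pi^{n-1}e^{-(n-1)M}\int_\Delta\sum_j\frac{(n-1)c_j}{|z-a_j|}\,dA .
\end{align*}
The last integral is at most $2\pi$. Now take $M$ large.
\end{proof}

\section{Domains which do not map onto the disk}
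\subsection{The theorem and its consequences}

\begin{definition}
A non-empty compact set $K\subset\C$ is {\em thick} if
\[
\limsup_{\delta\to0}\frac{\delta\,N_\delta(K\cap V)}{\log^2(1/\delta)}=\infty
\]
for every open set $V$ which meets $K$.
\end{definition}

\begin{theorem}\label{block}
Let $K\subset\Delta$ be thick and $n\ge1$. Then there is a domain of holomorphy
$X\subset\Delta^n$ such that every holomorphic map $X\to\Delta$ omits a point of $K$.
\end{theorem}

Before giving the proof we describe some thick sets and draw the conclusions.

\begin{lemma}\label{thick-ex}
Every Borel set $T\subset\C$ with $\dP T>1$ contains a thick set. There is a thick set
$K\subset\Delta$ with $\dP K=1$.
\end{lemma}
\begin{proof}
The first assertion follows from theorem~\ref{gmt} (3). For the second put
$l_k=4^{-k}(k+4)^3/128$. Then $l_0=1/2$ and $l_k/4<l_{k+1}<l_k/2$. Start with the square
$[0,1/2]^2$, and at each step replace every square of side $l_k$ by its four corner squares of
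side $l_{k+1}$. The resulting Cantor set $K$ has upper box dimension one. An open set $V$ which
meets $K$ contains a square of some generation $j$. The lower left corners of its descendants
show that $N_{l_k}(K\cap V)\ge4^{k-j}$ for $k\ge j$. Since $l_k4^k/\log^2(1/l_k)\to\infty$, the
set $K$ is thick. If $K$ is a countable union of sets, then by Baire's theorem one of them is
dense in some $K\cap V\ne\emptyset$. Hence $\dP K=1$.
\end{proof}

\begin{corollary}\label{classify}
Let $Y$ be a bounded domain in $\C^m$ and $S\subset Y$ a Borel set with $\dP S\ne1$.

Then $S$ is universally attainable if and only if $S$ lies on a disk and $\dP S<1$.
\end{corollary}
\begin{proof}
In view of theorem~\ref{cover} it remains to treat the case where $S\subset h(\Delta)$ and
$\dP S>1$. We may assume that $Y\subset\Delta^m$ and that the first coordinate $h_1$ of $h$ is
non-constant. The Borel set $T=h^{-1}(S)$ has $\dP T>1$. By countable stability there is a disk
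$B$ on which $h_1$ is bi-Lipschitz and for which $\dP(T\cap B)>1$. So the Borel set
$h_1(T\cap B)$ contains a thick set $K$. Let $X$ be the domain of theorem~\ref{block}. If a map
$X\to Y$ attained $S$, its first coordinate would attain $K$.
\end{proof}

\begin{corollary}\label{omit}
For every $n\ge1$ there is a domain of holomorphy $X\subset\Delta^n$ such that
$\dH(\Delta\setminus f(X))\ge1$ for every holomorphic map $f:X\to\Delta$. In particular $X$ has
no holomorphic map onto a polydisk or a ball of any positive dimension.
\end{corollary}
\begin{proof}
Apply the theorem to a thick set $K$ with $\dP K=1$. Let $E=\Delta\setminus f(X)$. For every
$a\in\Delta$ the map $\alpha_a\circ f$ omits a point of $K$, so $\alpha_a(E)$ meets $K$.
Lemma~\ref{move} gives $\dH E+1\ge2$.
\end{proof}

By theorem~\ref{cover} the bound $1$ in this corollary cannot be raised.

\begin{remark}
The polydisk and the ball map onto every connected manifold of their dimension (Forn\ae ss and
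Stout \cite{FS1}, \cite{FS2}), and so does every bounded domain with $C^2$ boundary (L\o w
\cite{Lo}). By the corollary, L\o w's hypothesis cannot be dropped or replaced by
pseudoconvexity, even if one only asks for a map onto $\Delta$.

In one variable, Ligocka \cite{Li} and Starkov \cite{St} studied which multiply connected domains
have a finitely valent locally biholomorphic map onto the disk. Minda \cite{Mi} and Yamada
\cite{Ya} showed that the Ahlfors function may omit rather general discrete resp.~polar sets.
Theorem~\ref{block} concerns all functions on the domain at once, with no restriction on valence
or branching.
\end{remark}

The plan of the proof is to remove from $\Delta^n$ one entire fibre of {\em every} bounded
holomorphic function. We choose the fibres so that their union is closed, and so thin that no new
bounded functions appear on its complement.

\subsection{Choosing one fibre of every map}
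By a {\em content} we mean a monotone and finitely subadditive function $\kappa\ge0$ on the
bounded subsets of $\C$ with $\kappa(\emptyset)=0$. We use three contents, each an infimum over
finite covers of $T$:
\begin{itemize}
\item $\kappa_1(T)=\inf\sum r_i$, for covers by disks of radii $r_i$;
\item $\kappa_0(T)=\inf\sum1/\log(1/r_i)$, for covers by disks of radii $r_i<1/2$;
\item $\kappa_\gamma(T)=\inf\sum\gamma(T_i)$, for covers by compact sets $T_i$.
\end{itemize}
If one of them vanishes on a compact set $T$, then $\gamma(T)=0$ by theorem~\ref{cap}. If
$\kappa_0(T)=0$, then $T$ is even polar (\cite{Ca}, \S IV).

For an open disk $D\subset\C$ and $\lambda>0$ let $\Psi(D,\lambda)$ be the set of holomorphic maps
$\psi:D\to\Delta$ with $|\psi(w)-\psi(w')|\ge\lambda|w-w'|$ for all $w,w'\in D$.

\begin{definition}
A non-empty compact set $K\subset\C$ without isolated points is {\em $\kappa$-large} if the
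following holds. For every disk $D$ centred at a point of $K$ and all $\lambda,\epsilon>0$ there is
a bounded open set $F$ with $\kappa(F)<\epsilon$ which meets $\psi(K\cap D)$ for every
$\psi\in\Psi(D,\lambda)$.
\end{definition}

Fix a Riemann surface $M$, a chart of $M$ which we identify with an open subset of $\C$, and a
$\kappa$-large set $K$ in this chart. Let $\G$ be a compact subset of $\Hol(\Delta^n,M)$. For
$W\subset\G\times K$ put
\[
\Sigma(W)=\bigcup_{(g,w)\in W}g^{-1}(w)\subset\Delta^n .
\]

\begin{proposition}\label{select}
Let $\ell_1,\ell_2,\ldots:\Delta\to\Delta^n$ be holomorphic maps. Then there is a compact set
$Z\subset\G\times K$ which projects onto $\G$ such that $E=\Sigma(Z)$ is closed in $\Delta^n$ and
$\kappa(\ell_i^{-1}(E)\cap\overline\Delta_r)=0$ for all $i$ and all $r<1$.
\end{proposition}

Call $W\subset\G\times K$ a {\em selection} if it is open in $\G\times K$ and projects onto $\G$.
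The proposition rests on the following lemma.

\begin{lemma}\label{refine}
Let $W$ be a selection, $\ell:\Delta\to\Delta^n$ holomorphic, $r<1$ and $\epsilon>0$. Then there is
a selection $W'$ with $\overline{W'}\subset W$ and
$\kappa(\ell^{-1}(\Sigma(W'))\cap\overline\Delta_r)<\epsilon$.
\end{lemma}
\begin{proof}
{\em Step 1: inverse branches.} Fix $g_0\in\G$ and put $u=g_0\circ\ell$. The set of $w$ with
$(g_0,w)\in W$ is open in $K$ and non-empty, hence infinite. On $\overline\Delta_r$ the map $u$ has
only finitely many critical values; if it is constant, it has one. So we can choose $w_0$ with
$(g_0,w_0)\in W$ which is not among them. Let $\zeta_1,\ldots,\zeta_m$ be the points of
$\overline\Delta_r$ where $u=w_0$; possibly $m=0$. Choose disks $B_j\Subset\Delta$ around $\zeta_j$
whose closures $u$ maps injectively into the chart.

By Rouch\'e's theorem and continuity there are an open neighbourhood $N$ of $g_0$ in $\G$, a disk
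$D$ centred at $w_0$, and $\lambda>0$ with these properties:
\begin{itemize}
\item $N\times(K\cap D)\subset W$;
\item for $g\in N$ the map $g\circ\ell$ sends each $B_j$ into the chart, and
$|(g\circ\ell)'|\le1/\lambda$ on $B_j$;
\item for $(g,w)\in N\times D$ the equation $g(\ell(\zeta))=w$ has exactly one solution
$\psi_j(g,w)$ in each $B_j$, this solution is simple, and there is no solution in
$\overline\Delta_r\setminus\bigcup B_j$.
\end{itemize}
The maps $\psi_j$ are continuous on $N\times D$. Since $B_j$ is convex,
$\psi_j(g,\cdot)\in\Psi(D,\lambda)$ for all $g\in N$.

{\em Step 2: one branch at a time.} Let $C\subset N$ be a compact neighbourhood of $g_0$, and let
$\eta>0$. We construct open sets
\[
N\times(K\cap D)=V_0\supset V_1\supset\dots\supset V_m
\]
whose projections to $\G$ contain $C$ and which satisfy $\kappa(\psi_j(V_j))<\eta$ for $j\ge1$.

Suppose that $V_{j-1}$ is given. By compactness it contains finitely many sets
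$N_i\times(K\cap D_i)$, $1\le i\le p$, where the open sets $N_i$ cover $C$ and the $D_i\subset D$ are
disks centred on $K$. As $K$ is $\kappa$-large, there are open sets $F_i$ with $\kappa(F_i)<\eta/p$
such that $F_i$ meets $\psi(K\cap D_i)$ for all $\psi\in\Psi(D_i,\lambda)$. Put
\[
V_j=\{(g,w)\in V_{j-1}:\psi_j(g,w)\in F_1\cup\dots\cup F_p\}.
\]
This set is open, and $\kappa(\psi_j(V_j))<\eta$. Every $g\in C$ lies in some $N_i$, and then
$\psi_j(g,w)\in F_i$ for some $w\in K\cap D_i$. So the projection of $V_j$ contains $C$.

By Step 1, the set $\ell^{-1}(\Sigma(V_m))\cap\overline\Delta_r$ is contained in
$\bigcup_{j=1}^m\psi_j(V_j)$. Its content is therefore at most $m\eta$.

{\em Step 3.} The sets $C$ and the numbers $m$ do not depend on $\eta$. Cover $\G$ by finitely many
of the sets $C$, and only then choose $\eta$ so small that the sum of the corresponding numbers
$m\eta$ is less than $\epsilon$. The union $W''$ of the corresponding sets $V_m$ is a selection
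contained in $W$ and satisfies the required estimate. Each point of $W''$ has an open neighbourhood
with closure in $W''$. The projections of finitely many of these neighbourhoods cover $\G$. Let
$W'$ be their union.
\end{proof}

\begin{proof}[Proof of the proposition]
Start with $W_0=\G\times K$. Apply the lemma successively to the countably many triples
$(\ell,r,\epsilon)=(\ell_i,1-1/j,1/j)$ with $j\ge2$. This gives selections $W_k$ with
$\overline{W_{k+1}}\subset W_k$. The set $Z=\bigcap W_k=\bigcap\overline{W_k}$ is compact. Its fibre
over $g\in\G$ is a decreasing intersection of non-empty compact sets, so $Z$ projects onto $\G$. The
set $E$ is closed because $Z$ is compact and $(g,z)\mapsto g(z)$ is continuous. The assertion on
contents follows from $E\subset\Sigma(W_k)$.
\end{proof}

\subsection{The domain}
Fix a countable dense set $Q\subset\Delta$. A {\em $Q$-disk} is a map $\Delta\to\Delta^n$ obtained by
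giving $n-1$ of the coordinates fixed values in $Q$. There are countably many $Q$-disks. For $n=1$
the only one is the identity.

\begin{lemma}\label{extend}
Let $E\subset\Delta^n$ be closed and $X=\Delta^n\setminus E$. Assume one of the following:
\begin{enumerate}
\item $Y=\Delta$, and $\ell^{-1}(E)$ is removable for every $Q$-disk $\ell$;
\item $Y$ is a compact Riemann surface of genus at least two, and $\ell^{-1}(E)$ is polar for every
$Q$-disk $\ell$.
\end{enumerate}
Then $X$ is dense and connected, and every holomorphic map $f:X\to Y$ extends to a holomorphic map
$\Delta^n\to Y$.
\end{lemma}
\begin{proof}
For every $Q$-disk $\ell$ the set $\ell^{-1}(X)$ is dense in $\Delta$ and connected, and $f\circ\ell$
extends to a holomorphic map $\Delta\to Y$. This follows from theorem~\ref{cap} (2) and the maximum
principle, resp.~from theorem~\ref{nishino}. In particular $X$ is dense.

For $p,q\in\Delta^n$ and $0\le j\le n$ put
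\[
x_j(p,q)=(q_1,\ldots,q_j,p_{j+1},\ldots,p_n).
\]
The maps $x_j$ are continuous and open, so the pairs with $x_j(p,q)\in X$ for all $j$ form a dense open
set. Let $G$ be its intersection with $Q^n\times Q^n$. Then $G$ is a dense subset of $X\times X$. For
$(p,q)\in G$ the points $x_{j-1}(p,q)$ and $x_j(p,q)$ lie on a common $Q$-disk. Hence $p$ and $q$ lie in
the same component of $X$, and it follows that $X$ is connected. Moreover the Schwarz--Pick lemma gives
\[
d_Y(f(p),f(q))\le\sum_{j=1}^nd_\Delta(p_j,q_j)
\]
for the hyperbolic distances. By continuity this holds for all $p,q\in X$. Since $d_Y$ is complete, $f$
extends continuously to $\Delta^n$. The extension is holomorphic along all $Q$-disks. Passing to limits,
it is holomorphic in each variable separately, and hence holomorphic.
\end{proof}

\begin{proposition}\label{domain}
Let $n\ge1$. Assume one of the following:
\begin{enumerate}
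\item $Y=\Delta$, and $K\subset\Delta$ is $\kappa_1$-large or $\kappa_\gamma$-large;
\item $Y$ is a compact Riemann surface of genus at least two, and $K$ is a $\kappa_0$-large subset of a
chart of $Y$.
\end{enumerate}
Then there is a domain of holomorphy $X\subset\Delta^n$ such that every holomorphic map $X\to Y$ omits a
point of $K$.
\end{proposition}
\begin{proof}
In case (1) let $M=\C$ and let $\G$ consist of all holomorphic functions on $\Delta^n$ bounded by $1$. In
case (2) let $M=Y$ and $\G=\Hol(\Delta^n,Y)$. Both families are compact. Apply proposition~\ref{select} to
the $Q$-disks and put $X=\Delta^n\setminus E$. By lemma~\ref{extend}, $X$ is a domain, and every
holomorphic map $f:X\to Y$ is the restriction of some $g\in\G$. There is $w\in K$ with $(g,w)\in Z$. Then
$g^{-1}(w)\subset E$, so $f$ omits $w$.

Let $z\in E$ and choose $(g,w)\in Z$ with $g(z)=w$. Put $\tilde g=g$ in case (1). In case (2) let
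$\tilde g:\Delta^n\to\Delta$ be a lift of $g$ to the universal covering. Then $1/(\tilde g-\tilde g(z))$ is
holomorphic on $X$ and tends to infinity at $z$. Such a function also exists for each point of
$\partial\Delta^n$. Hence $X$ is a domain of holomorphy.
\end{proof}

\subsection{Thick sets are large}
Theorem~\ref{block} now follows from proposition~\ref{domain} and the next lemma. The point is that
bounded holomorphic functions are few: at precision $\delta$ there are only $\exp(O(\log^2(1/\delta)))$ of
them.

\begin{lemma}\label{hit}
Every thick set $K$ is $\kappa_1$-large.
\end{lemma}
\begin{proof}
Clearly $K$ has no isolated points. Let $D$ have centre $w_0\in K$ and radius $R$, and let $D'$ be the
concentric disk of radius $R/2$. We may assume that $\Psi=\Psi(D,\lambda)$ is non-empty. Let
$0<\delta<1/2$. Below, $C$ denotes constants which depend only on $\lambda$.

Write $\psi\in\Psi$ as $\sum a_k((w-w_0)/R)^k$, so that $|a_k|\le1$. Let $d$ be the least integer with
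$2^{-d}\le\delta/8$. If the first $d$ coefficients of two such maps differ by at most $\delta/4$, then the
maps differ by at most $\delta$ on $D'$. Hence there is a finite set $\Psi_0\subset\Psi$ with
\[
1+\log\#\Psi_0\le C\log^2(1/\delta)
\]
such that every $\psi\in\Psi$ is within $\delta$ on $D'$ of an element of $\Psi_0$.

Choose $p=N_\delta(K\cap D')$ points of $K\cap D'$ with mutual distances at least $\delta$. Divide the plane
into squares of side $\lambda\delta/2$, and let $q\le C\delta^{-2}$ be the number of squares which meet
$\Delta$. Each $\psi\in\Psi$ sends our $p$ points into $p$ different squares. Pick
\[
m=\left\lceil\frac qp\,(1+\log\#\Psi_0)\right\rceil
\]
of the $q$ squares independently and uniformly at random. For a given $\psi$, the probability that all of
them miss $\psi(K\cap D')$ is at most
\[
(1-p/q)^m\le e^{-mp/q}<1/\#\Psi_0 .
\]
So for some choice, $\psi(K\cap D')$ meets a chosen square for every $\psi\in\Psi_0$.

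Let $F$ be the union of the open disks of radius $(1+\lambda)\delta$ around the centres of the chosen
squares. Then $F$ meets $\psi(K\cap D')$ for every $\psi\in\Psi$, and
\[
\kappa_1(F)\le(1+\lambda)\delta m\le C\delta+C\,\frac{\log^2(1/\delta)}{\delta\,N_\delta(K\cap D')}.
\]
Since $K$ is thick, the right hand side is less than $\epsilon$ for suitable $\delta$.
\end{proof}

\begin{remark}
The random choice is the one used by Erd\H os \cite{Er} for additive complements. Serving different
conditions at widely separated scales is a familiar way to build small sets which contain many
configurations, see Davies, Marstrand and Taylor \cite{DMT}. Packing dimension governs the hitting of
random sets of a similar kind in the work of Khoshnevisan, Peres and Xiao \cite{KPX}.
\end{remark}

\subsection{Compact target curves}

\begin{theorem}\label{curves}
Let $Y$ be a compact Riemann surface. If its genus is at most one, then every irreducible complex space
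with a non-constant bounded holomorphic function maps holomorphically onto $Y$. If its genus is at least
two, then for every $n\ge1$ there is a domain of holomorphy in $\Delta^n$ with no holomorphic map onto $Y$.
\end{theorem}
\begin{proof}
The first assertion follows from known results. The image of a non-constant holomorphic function is a plane
domain. Every open Riemann surface maps onto $\C$ (Ligocka \cite{Li}; see Forstneri\v c \cite{Fo} for general
Oka targets), and $\C$ maps onto $\P_1$ and onto every elliptic curve.

For the second it suffices, by proposition~\ref{domain}, to show that a closed disk $K$ is $\kappa_0$-large.
If $D$ is centred on $K$, then $K\cap D$ contains a closed disk, say with centre $w_1$ and radius $R>0$. For
$\psi\in\Psi(D,\lambda)$ we have $|\psi-\psi(w_1)|\ge\lambda R$ on its boundary. By Rouch\'e's theorem
$\psi(K\cap D)$ contains the open disk of radius $\lambda R$ around $\psi(w_1)$. So one finite set meets all
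the sets $\psi(K\cap D)$. A finite set has open neighbourhoods of arbitrarily small content $\kappa_0$.
\end{proof}

\section{Sets of dimension one}
By lemma~\ref{thick-ex} and theorem~\ref{block}, some compact sets $K\subset\Delta$ with $\dP K=1$ are not
universally attainable. Others are. Indeed, lemma~\ref{move} holds for almost all $a$, so the proof of
theorem~\ref{cover} (1) applies to any countable union of subsets of $\Delta$ of packing dimension less than
one. Such a union can be compact and of dimension one.

The simplest remaining case is the segment $I=[-1/2,1/2]\subset\Delta$. Theorem~\ref{cover} attains it up to a
set of Hausdorff dimension zero. Whether this exceptional set can be avoided is a question of plane geometry.

\begin{proposition}\label{segment}
The following are equivalent:
\begin{enumerate}
\item The segment $I\subset\Delta$ is universally attainable.
\item No compact set of analytic capacity zero meets all the real lines which meet $\overline\Delta$.
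\end{enumerate}
\end{proposition}
\begin{proof}
Assume (2). Given $X$, take $\rho$ from lemma~\ref{extremal} and write $\Delta\setminus\rho(X)$ as a countable
union of compact sets $E_j$. The lines which miss $E_j$ form an open subset of the space of lines. We claim
that it is dense. Otherwise $E_j$ meets all lines in a non-empty open set. Euclidean motions act transitively
on lines, and the lines meeting $\overline\Delta$ form a compact set. So the union of finitely many congruent
copies of $E_j$ meets all these lines. It has analytic capacity zero, contrary to (2).

By Baire's theorem some line $L$ at distance less than $1/4$ from $0$ misses all $E_j$. Choose
$A(z)=\frac34(e^{i\theta}z+b)$ with $|b|<1/4$ and $A(L)=\R$. Then $A(\Delta)\subset\Delta$ and
$A^{-1}(I)\subset L\cap\Delta\subset\rho(X)$. Thus $A\circ\rho$ attains $I$.

Conversely, let $T$ be a compact set with $\gamma(T)=0$ which meets all lines meeting $\overline\Delta$. By
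proposition~\ref{domain} it suffices to show that $I$ is $\kappa_\gamma$-large. Fix $D$ and $\lambda$, a closed
segment $J\subset I\cap D$ of positive length, and its middle third $J_0$. In what follows $C$ depends only on
these data and on $T$. For $\psi\in\Psi(D,\lambda)$ we have $|\psi'|\ge\lambda$ and $|\psi''|\le C$ on $J$. The
arcs $\psi(J_0)$ have diameter bounded from below. Hence they all meet the part $\Gamma$ of one fine square grid
which lies in $\overline\Delta$. For small $t>0$ choose a set $P$ of at most $C/t$ points such that each point of
$\Gamma$ is within $t$ of $P$.

Given $\psi$, take $w\in J_0$ and $p\in P$ with $|\psi(w)-p|\le t$. The tangent line
$s\mapsto\psi(w)+s\psi'(w)$, $s\in\R$, then meets $p+tT$, at a parameter with $|s|\le Ct$. For small $t$ we have
$w+s\in J$, and $\psi(w+s)$ is within $Ct^2$ of $p+tT$. Let $T_\eta$ be the open $\eta$-neighbourhood of $T$. If
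$t$ is small in terms of $\eta$, the open set $F=\bigcup_{p\in P}(p+tT_\eta)$ therefore meets every $\psi(J)$.
Finally
\[
\kappa_\gamma(F)\le\#P\cdot t\,\gamma(\overline{T_\eta})\le C\gamma(\overline{T_\eta}),
\]
and this tends to zero with $\eta$ by theorem~\ref{cap} (3).
\end{proof}

The half of Vitushkin's conjecture which is still open (see \cite{CDD}) asserts that a compact set has positive
analytic capacity if its orthogonal projections have positive average length. This would imply (2). We have not
been able to decide even the weaker statement.

\begin{question}
Is the segment $I$ universally attainable?
\end{question}

\end{document}
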